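\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\inner}[1]{\langle #1\rangle}
\newcommand{\Zn}{\texorpdfstring{$\mathbb{Z}_n$}{Zn}}

\title[A short proof of optimal hypercontractivity on $\mathbb{Z}_n$]
{A Short Proof of Optimal Hypercontractivity and Log--Sobolev Inequalities on Cyclic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $1<p\le q<\infty$ and every $n\ge2$ other than $3$, the word-length semigroup on $\Z_n$ contracts $L_p$ into $L_q$ exactly when $t\ge\frac12\log\frac{q-1}{p-1}$. We give a short, self-contained proof of this theorem, which is due to Yao for $n=2^k$ and $n=3\cdot2^k$, and to Yao and Xie--Zhang in general. A known Taylor bound reduces the corresponding Log--Sobolev inequality to a third-moment estimate. We obtain that estimate by summing $2xy\le x^2+y^2$ over decompositions of $n$ into three parts. The argument is the same for all $n\ne3$.
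\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $n\ge2$, let $\mu_n$ be the uniform probability measure on $\Z_n$, and put $\chi_k(x)=e^{2\pi\mathrm{i}kx/n}$. The word length $\psi_n(k)=\min(k,n-k)$ defines the Fourier multiplier
\[
  A:\sum_{k=0}^{n-1}a_k\chi_k\mapsto\sum_{k=0}^{n-1}\psi_n(k)a_k\chi_k
\]
and the Poisson-like semigroup $P_t=e^{-tA}$, $t\ge0$. Given $1<p\le q<\infty$, one wants to know the first time $t_{p,q}$ at which $P_t$ is a contraction from $L_p(\mu_n)$ to $L_q(\mu_n)$.

The two-point inequality of Bonami~\cite{Bon70} and Gross~\cite{Gro75} gives $t_{p,q}=\frac12\log\frac{q-1}{p-1}$ for $n=2$. The same value was found by Beckner, Janson and Jerison~\cite{BJJ83} for $n=4$, and by Weissler~\cite{Wei80} for the Poisson semigroup on the circle. The group $\Z_3$ is a true exception; see Wolff~\cite{Wol07} and Cao, Fan, Han, Qiu and Wang~\cite{CFHQW26}. For $p=2$ and even integers $q$, Andersson~\cite{And02} treated $n=5$, and Junge, Palazuelos, Parcet and Perrin~\cite{JPPP17} treated those $n\ge6$ that are even or at least $q$.

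Yao~\cite{Yao25} reached all exponents for $n=2^k$ and $n=3\cdot2^k$, $k\ge1$, through Karush--Kuhn--Tucker systems on $\Z_4$ and $\Z_6$ and an induction from $n$ to $2n$. All $n\ge4$ were then settled by Yao~\cite{Yao26a}, using Lagrange multipliers, and independently by Xie and Zhang~\cite{XZ26}, using the cubic majorant that Frank and Ivanisvili~\cite{FI26} had introduced for the simple random walk. A further proof, by semigroup interpolation, is contained in~\cite{Yao26b}.

The purpose of this note is to give a simpler proof of the following result, which includes the main theorem of~\cite{Yao25}.

\begin{theorem}\label{Thm: HC}
Let $n\ge2$ and $n\ne3$; in particular, $n$ may be $2^k$ or $3\cdot2^k$ with $k\ge1$. For $1<p\le q<\infty$ and $t\ge0$,
\[
  \norm{P_tf}_q\le\norm{f}_p\ \text{ for all }f:\Z_n\to\mathbb{C}
  \quad\Longleftrightarrow\quad
  t\ge\frac12\log\frac{q-1}{p-1}.
\]
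\end{theorem}

As usual, Gross's argument~\cite{Gro75} derives this from a Log--Sobolev inequality (LSI). We write $\E$ for the integral against $\mu_n$, $\inner{\cdot,\cdot}$ for the inner product of $L_2(\mu_n)$, and $\Ent(g)=\E(g\log g)-(\E g)\log\E g$, with $0\log0=0$.

\begin{theorem}\label{Thm: LSI}
Let $n\ge2$ and $n\ne3$. Every $f:\Z_n\to[0,\infty)$ satisfies
\[
  \Ent(f^2)\le2\inner{f,Af},
\]
and the constant $2$ cannot be lowered.
\end{theorem}

The proof of Theorem~\ref{Thm: LSI} has two ingredients.
\begin{enumerate}
  \item \emph{Taylor's formula} bounds the entropy in terms of the variance and the third central moment. This step is not new: the cubic majorant is that of~\cite{FI26}, and we use it as in~\cite[Section~2]{XZ26}.
  \item \emph{A count of triples} bounds the third moment. We write this moment as a sum of products $a_ia_ja_k$ over positive integers with $i+j+k=n$, and rotate each triple so that a largest entry comes last. Then $i,j<n/2$, and a given $k$ comes last at most $\psi_n(k)-1$ times. The inequality $2\abs{a_ia_ja_k}\le\abs{a_ia_j}^2+\abs{a_k}^2$ now produces exactly the two terms that step~(1) requires.
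\end{enumerate}

The closest earlier work, and the simplest earlier proof that we know, is~\cite{XZ26}. The estimate in step~(2) is equivalent by scaling to the third-moment estimate that forms the core of that paper, and our contribution is its proof. Xie and Zhang group the frequencies into blocks $\{k,-k\}$. This gives two families of resonances, together with a middle-frequency term for even $n$ and a boundary term for odd $n$. For each parity separately, they count the terms in each family and combine the counts through three successive Cauchy--Schwarz inequalities. (Chen, Lam and Lu~\cite{CLL26} improve the resulting constant for $n\ge6$ by assigning the resonant terms more carefully, with separate arguments for $n=6,8,10$.) In step~(2) there is one family, with no exceptional term and no distinction of parity, and a single termwise inequality replaces the Cauchy--Schwarz estimates.

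Sections~\ref{Sec: reduction} and~\ref{Sec: third moment} carry out steps (1) and (2). Section~\ref{Sec: conclusion} adds the two estimates and recalls Gross's argument, so that no result from the literature is assumed.

\section{Fourier formulation of LSI on \Zn{} and cubic reduction}\label{Sec: reduction}

Let $f=\sum_{k=0}^{n-1}a_k\chi_k$ be real valued, so that $a_0=\E f$ and $a_{n-k}=\overline{a_k}$ for $1\le k\le n-1$. Throughout, we put
\[
  u=f-a_0,\qquad s=\E u^2=\sum_{k=1}^{n-1}\abs{a_k}^2.
\]
By Parseval's identity,
\begin{equation}\label{Eqn: energy}
  \inner{f,Af}=s+\sum_{k=1}^{n-1}\bigl(\psi_n(k)-1\bigr)\abs{a_k}^2.
\end{equation}

\begin{lemma}[{\cite{FI26,XZ26}}]\label{Lem: cubic}
If $f\ge0$ and $\norm{f}_2=1$, then
\[
  \frac12\Ent(f^2)\le s-\frac{s^2}{4}+\frac13\E u^3.
\]
\end{lemma}

\begin{proof}
The fourth derivative of $x^2\log x$ is $-2/x^2<0$. Hence this function lies below its cubic Taylor polynomial at $1$:
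\[
  x^2\log x\le\frac{x^3}{3}+\frac{x^2}{2}-x+\frac16,\qquad x\ge0.
\]
We have $0\le a_0\le1$ and $s=1-a_0^2$, so $\E f^3=3a_0-2a_0^3+\E u^3$. Therefore
\[
  \frac12\Ent(f^2)=\E(f^2\log f)\le\frac23(1-a_0^3)+\frac13\E u^3.
\]
Finally, $s-\frac14s^2-\frac23(1-a_0^3)=\frac1{12}(1-a_0)^3(1+3a_0)\ge0$.
\end{proof}

\section{Third moments on \Zn{} by counting triples}\label{Sec: third moment}

Let $C$ be the set of ordered triples $(i,j,k)$ of positive integers with $i+j+k=n$, and let
\[
  T=\Bigl\{(i,j,k)\in C:\ i<\frac n2,\ \ j\le\frac n2-1\Bigr\}.
\]
For even $n$, which is all that the theorem of~\cite{Yao25} needs, the condition is just $i,j<n/2$.

\begin{lemma}\label{Lem: count}
Let $n\ne3$.
\begin{enumerate}
  \item[(a)] Every triple in $C$ has a cyclic rotation in $T$.
  \item[(b)] Each $k\in\{1,\dots,n-1\}$ is the last entry of at most $\psi_n(k)-1$ triples in $T$.
\end{enumerate}
\end{lemma}

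\begin{proof}
(a) If the entries are not all equal, some non-maximal entry is cyclically followed by a maximal one. So we can rotate to have $i\le k$ and $j<k$. Then $2i\le i+k<n$ and $2j\le j+k-1\le n-2$. If $i=j=k$, then $k\ge2$ because $n\ne3$, and $2i=2j=n-k\le n-2$.

(b) Given $k$, a triple in $T$ is determined by $j=n-k-i$, which satisfies both
\[
  0<j\le n-k-1\qquad\text{and}\qquad\frac n2-k<j\le\frac n2-1.
\]
The first interval contains $n-k-1$ integers and the second contains $k-1$.
\end{proof}

\begin{proposition}\label{Prop: third moment}
Let $n\ne3$. For every real-valued $f$ on $\Z_n$,
\[
  \frac13\E u^3\le\frac{s^2}{4}+\sum_{k=1}^{n-1}\bigl(\psi_n(k)-1\bigr)\abs{a_k}^2.
\]
\end{proposition}

\begin{proof}
By orthogonality, $\E u^3$ is the sum of $a_ia_ja_k$ over all $1\le i,j,k\le n-1$ for which $i+j+k$ equals $n$ or $2n$. The map $(i,j,k)\mapsto(n-i,n-j,n-k)$ exchanges these two cases and conjugates the summand. Using Lemma~\ref{Lem: count}(a) and then $2xy\le x^2+y^2$, we get
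\[
  \frac13\E u^3=\frac23\operatorname{Re}\sum_{C}a_ia_ja_k
  \le2\sum_{T}\abs{a_ia_ja_k}
  \le\sum_{T}\abs{a_i}^2\abs{a_j}^2+\sum_{T}\abs{a_k}^2.
\]
On the right, the first sum is at most $\bigl(\sum_{0<i<n/2}\abs{a_i}^2\bigr)^2\le(s/2)^2$, since $\abs{a_i}=\abs{a_{n-i}}$. The second is at most $\sum_{k=1}^{n-1}(\psi_n(k)-1)\abs{a_k}^2$ by Lemma~\ref{Lem: count}(b).
\end{proof}

\section{Optimal LSI and hypercontractivity on \Zn}\label{Sec: conclusion}

\begin{proof}[Proof of Theorem~\ref{Thm: LSI}]
By homogeneity we may assume $\norm{f}_2=1$. Lemma~\ref{Lem: cubic}, Proposition~\ref{Prop: third moment} and~\eqref{Eqn: energy} give
\[
  \frac12\Ent(f^2)\le s+\sum_{k=1}^{n-1}\bigl(\psi_n(k)-1\bigr)\abs{a_k}^2=\inner{f,Af}.
\]
For optimality, let $h(x)=\cos(2\pi x/n)$, so that $\E h=0$ and $Ah=h$. For $f=1+\varepsilon h$ we have $\inner{f,Af}=\varepsilon^2\norm{h}_2^2$ and $\Ent(f^2)=2\varepsilon^2\norm{h}_2^2+O(\varepsilon^3)$ as $\varepsilon\to0$.
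\end{proof}

What remains is standard. The differentiation argument is Gross's~\cite{Gro75} (see~\cite{DS96} for finite Markov chains), and the positivity of $P_t$ can be found in~\cite{JPPP17,XZ26}. We include both for completeness.

\begin{proof}[Proof of Theorem~\ref{Thm: HC}]
\textbf{Necessity.} With $h$ as above, $P_t(1+\varepsilon h)=1+\varepsilon e^{-t}h$, and
$\norm{1+\varepsilon h}_r=1+\frac{r-1}{2}\varepsilon^2\norm{h}_2^2+O(\varepsilon^3)$ for each $r>1$. So contractivity forces $(q-1)e^{-2t}\le p-1$.

\medskip
\textbf{Positivity.} Let $m=\lfloor n/2\rfloor$ and $K=\abs{\chi_0+\dots+\chi_{m-1}}^2$, an even nonnegative function. For $0\le k<n$, its $k$th Fourier coefficient is $(m-k)_++(m-n+k)_+=m-\psi_n(k)$. Thus $A=m\,\mathrm{id}-B$, where $B$ is convolution with $K$ with respect to $\mu_n$. It follows that $P_t=e^{-mt}e^{tB}$ preserves strict positivity and satisfies $\abs{P_tf}\le P_t\abs{f}$. Since $\E K=m$, we also have, for real $v$ and $w$,
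\begin{equation}\label{Eqn: Dirichlet}
  \inner{v,Aw}=\frac1{2n^2}\sum_{x,y\in\Z_n}K(x-y)\bigl(v(x)-v(y)\bigr)\bigl(w(x)-w(y)\bigr).
\end{equation}

\medskip
\textbf{Sufficiency.} By positivity and continuity we may assume $f>0$. Put $g=P_tf$ and $r=r(t)=1+(p-1)e^{2t}$. For $\alpha,\beta>0$, the Cauchy--Schwarz inequality applied to $\int_\beta^\alpha z^{r/2-1}\,dz$ gives
\[
  \frac{4(r-1)}{r^2}\bigl(\alpha^{r/2}-\beta^{r/2}\bigr)^2\le(\alpha^{r-1}-\beta^{r-1})(\alpha-\beta).
\]
Hence Theorem~\ref{Thm: LSI} for $g^{r/2}$ and~\eqref{Eqn: Dirichlet} yield
\[
  \frac{2(r-1)}{r^2}\Ent(g^r)\le\frac{4(r-1)}{r^2}\inner{g^{r/2},Ag^{r/2}}\le\inner{g^{r-1},Ag}.
\]
Since $r'=2(r-1)$ and $\partial_tg=-Ag$, we obtain
\[
  \frac{d}{dt}\log\norm{P_tf}_{r(t)}
  =\frac1{\E g^r}\Bigl(\frac{2(r-1)}{r^2}\Ent(g^r)-\inner{g^{r-1},Ag}\Bigr)\le0.
\]
If $t\ge\frac12\log\frac{q-1}{p-1}$, then $q\le r(t)$, and so $\norm{P_tf}_q\le\norm{P_tf}_{r(t)}\le\norm{f}_p$.
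\end{proof}

\begin{remark}
The hypothesis $n\ne3$ served only to exclude the triple $(1,1,1)$ in Lemma~\ref{Lem: count}(a). That triple is a real obstruction: for $u=\varepsilon(\chi_1+\chi_2)$ on $\Z_3$, the left side of Proposition~\ref{Prop: third moment} is $\frac23\varepsilon^3$ and the right side is $\varepsilon^4$. For $u=\varepsilon(\chi_1+\chi_3)+\varepsilon^2\chi_2$ on $\Z_4$, both sides are $2\varepsilon^4+O(\varepsilon^6)$, so the coefficient $\frac14$ is the best one valid for all $n\ne3$.
\end{remark}

\end{document}
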